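\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}_2}

\begin{document}

\title{\bf Box complexes of warm graphs\\ and the warmth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The warmth $w(H)$ of Brightwell and Winkler and the topological bound
of Lov\'asz are two lower bounds for the chromatic number $\chi(H)$.
Fadnavis, Kahle and Martinez-Figueroa conjectured that the first never
exceeds the second. We disprove this conjecture and determine all
equivariant homotopy types of box complexes of graphs with
$w(H)=\chi(H)=m\geq 4$. They are exactly the connected, finite, free
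$\Z$-complexes of index at most $m-2$. In particular, a graph whose
box complex is a homotopy circle can have arbitrarily large warmth.
\end{abstract}

\section{Introduction}

A graph $H$ can be studied by mapping other graphs into it and asking
how freely the maps move. In the topological approach the probe is a
small symmetric graph, and freedom is measured by the connectivity of
a $Hom$-complex. \v Zivaljevi\'c \cite{Z} showed that a part of this
theory is governed by parallel transport. An edge can be carried
across a tree without changing the homotopy type of the relevant maps,
and an obstruction appears when it returns reversed from a trip around
an odd cycle.

Statistical physics suggests a different probe. One takes a large
tree, fixes a homomorphism on its leaves, and asks whether any
information is transported to the root. This leads to the warmth of
$H$ \cite{BW}. Both kinds of freedom are supplied by the complete
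bipartite subgraphs of $H$, and the known examples indicated that a
warm graph must be highly connected.

We show that warmth imposes nothing on the box complex beyond
connectedness. Our tool is a construction which deletes prescribed
cells from the box complex of a graph. Its only restriction is that
the cells coming from stars must be kept. Since these are the only
cells present in a tree, the deletion does not obstruct transport
along trees.

The vertices of the new graph are labelled local views. This device is
familiar from the universal graphs of H\"aggkvist and Hell \cite{HH},
the neighborhood graphs of Linial \cite{Li}, and the inverse graph
powers, which by a theorem of Wrochna \cite{Wr} preserve the homotopy
type of the box complex. Here it is used to change that homotopy type
in a controlled way.

\section{The warmth conjecture}

Graphs have no loops or multiple edges, and all of them except the
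trees $T^d$ below are finite. The theorem of Lov\'asz \cite{Lo} reads
\begin{equation}\label{eq:lovasz}
\chi(H)\ \geq\ Ind_{\Z}(Hom(K_2,H))+2\ \geq\ conn(Hom(K_2,H))+3 .
\end{equation}
Here $Hom(K_2,H)$ is the box complex, which is homotopy equivalent to
the neighborhood complex of $H$, and $Ind_{\Z}(X)$ is the least $n$
for which there is a $\Z$-map $X\to S^n$. Babson and Kozlov \cite{BK2}
proved the companion inequality
$\chi(H)\geq conn(Hom(C_{2r+1},H))+4$, valid when this complex is
non-empty. Further test graphs were found by Dochtermann and Schultz
\cite{DS}.

Let $T^d$ be the infinite rooted tree in which every vertex has $d$
children. A homomorphism $\varphi:T^d\to H$ is {\em cold} if there is
a vertex $z$ of $H$ such that, for every $n$, no homomorphism agreeing
with $\varphi$ at depth $n$ sends the root to $z$. The {\em warmth}
$w(H)$ is the largest $m$ such that there is no cold homomorphism
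$T^{m-2}\to H$. Brightwell and Winkler \cite{BW} proved that
\begin{equation}\label{eq:BW}
\chi(H)\geq w(H).
\end{equation}

Fadnavis, Kahle and Martinez-Figueroa \cite{FKM}, in a paper whose
first version dates from 2010, conjectured that (\ref{eq:BW}) is
always a consequence of (\ref{eq:lovasz}), that is
\begin{equation}\label{eq:conj}
w(H)\ \leq\ conn(Hom(K_2,H))+3 .
\end{equation}
We call this the {\em warmth conjecture}. It holds for complete graphs
and Kneser graphs, and the two sides have the same order of magnitude
for random graphs \cite{FKM}. It is the subject of the paper of
Dochtermann and Freij-Hollanti \cite{DF}, see Remark~\ref{rem:DF}.

It is well known that (\ref{eq:lovasz}) can be far from sharp, and
Matsushita \cite{Ma} proved the same for an arbitrary fixed test
graph. The usual examples, graphs of large girth and large chromatic
number, say nothing about (\ref{eq:conj}). In such a graph a vertex is
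determined by any two of its neighbors, and the warmth is at most $3$.

Our main result, Theorem~\ref{thm:main}, says that for $m\geq4$ every
connected, non-bipartite, $m$-colorable graph $G$ is a subgraph of a
graph $H$ with
\[
Hom(K_2,H)\simeq_{\Z}Hom(K_2,G)\qquad\mbox{and}\qquad w(H)=\chi(H)=m .
\]
The classification announced in the abstract is
Theorem~\ref{thm:class}. An explicit counterexample to (\ref{eq:conj})
appears already in Section~\ref{sec:counter}.

A related conjecture of Lov\'asz, recorded in \cite{BW}, asserts that
$\chi(H)\geq d+2$ whenever $Hom(T,H)$ is connected or empty for all
$T$ of maximum degree at most $d$. We do not settle it. We show in
Section~\ref{sec:degree} that its hypothesis, imposed on all
$K_{s,s}$-free graphs $T$, is compatible with a bound on the index
which does not depend on $d$.

\section{Deleting cells from a box complex}

\subsection{Generalities about $Hom$-complexes}

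The cells of $Hom(T,H)$ are the functions $\xi$ assigning a non-empty
subset of $V(H)$ to each vertex of $T$, so that $x\sim y$ whenever
$x\in\xi(u)$, $y\in\xi(v)$ and $u\sim v$. They are ordered by
inclusion. We identify a complex with its face poset, and a poset with
its order complex. A cell of $Hom(K_2,H)$ is written $A\times B$, and
the free involution is $A\times B\mapsto B\times A$. A cell with
$|A|=1$ or $|B|=1$ is called a {\em star}.

We use four standard facts, see \cite{Bj} \cite{Qu} for the first
three and \cite{Br} for the last.
\begin{enumerate}
\item[(T1)] Poset maps $f,g$ with $f\leq g$ are homotopic.
\item[(T2)] A poset map $p:P\to Q$ is a homotopy equivalence if all
the fibres $p^{-1}(Q_{\leq q})$ are contractible.
\item[(T3)] If the complexes $C$ and $C\cap Y$ are contractible, then
$Y\hookrightarrow Y\cup C$ is a homotopy equivalence.
\item[(T4)] A $\Z$-map of free $\Z$-complexes which is a homotopy
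equivalence is a $\Z$-homotopy equivalence.
\end{enumerate}

\subsection{Frames and their graphs}

\begin{defn}
A {\em frame} is a pair $(W,Y)$, where $W$ is a graph and $Y$ is a
$\Z$-invariant subcomplex of $Hom(K_2,W)$ containing all stars.
\end{defn}

Fix a frame $(W,Y)$ and an integer $m\geq4$. The set of {\em labels}
is
\[
\Lambda=V(W)\times\{1,\dots,m^4\}.
\]
The first coordinate of a label $a$ is denoted by $\pi(a)$, and the
second is its {\em tag}. The number of tags is chosen so that a ball
of radius $4$, in a graph of maximum degree at most $m-1$, has fewer
than $m^4$ vertices.

A relation $F\subset\Lambda\times\Lambda$ is {\em admissible} if
\[
\emptyset\neq A\times B\subset F\ \Longrightarrow\
\pi(A)\times\pi(B)\mbox{ is a cell of }Y .
\]
Subsets of admissible relations are admissible. More generally, the
definition gives at once the following rule.

\medskip\noindent
{\bf Renaming rule:} Let $h$ be a map to $\Lambda$, defined on the
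labels occurring in $F$, with $\pi\circ h=\pi$. If $(h\times h)(F)$ is
contained in an admissible relation, then $F$ is admissible.

\begin{defn}\label{def:H}
Consider the triples $(a,S,F)$, where $a\in\Lambda$, $S\subset\Lambda$
and $F$ is admissible. Two triples $(a,S,F)$ and $(b,S',F')$ are
adjacent if
\begin{equation}\label{eq:adj}
b\in S,\qquad a\in S',\qquad S'\times\{b\}\subset F,\qquad
S\times\{a\}\subset F' .
\end{equation}
The graph $H_m(W,Y)$ is obtained by discarding the isolated triples.
We call $a$ the {\em label} of the vertex $(a,S,F)$.
\end{defn}

Informally, $S$ lists the labels allowed on the neighbors of a vertex,
and $F$ lists the edges allowed at these neighbors. By (\ref{eq:adj})
we have $(a,b)\in F$, hence $\pi(a)\sim\pi(b)$. Thus
$(a,S,F)\mapsto\pi(a)$ is a homomorphism
\begin{equation}\label{eq:proj}
H_m(W,Y)\longrightarrow W ,
\end{equation}
and in particular $H_m(W,Y)$ has no loops.

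\subsection{The bundle of lifts}

Write $H=H_m(W,Y)$ and let $T$ be a graph without isolated vertices.
For a function $\eta:V(T)\to2^\Lambda\setminus\{\emptyset\}$ put
\[
S_\eta(v)=\bigcup_{u\sim v}\eta(u),\qquad
F_\eta(v)=\bigcup_{u\sim v}S_\eta(u)\times\eta(u).
\]
The relation $F_\eta(v)$ depends only on the values of $\eta$ within
distance $2$ of $v$. We say that $\eta$ is {\em admissible} if every
$F_\eta(v)$ is, and we denote by $P(T)$ the poset of admissible
functions. The same notation is used for single-valued functions
$\lambda:V(T)\to\Lambda$, called {\em labellings}, also when $T=T^d$.

Let $\xi$ be a cell of $Hom(T,H)$ and let $\eta(v)$ be the set of
labels of the vertices in $\xi(v)$. If $(a,S,F)\in\xi(v)$, then
\begin{equation}\label{eq:contain}
S_\eta(v)\subset S\qquad\mbox{and}\qquad F_\eta(v)\subset F .
\end{equation}
The first inclusion is immediate from (\ref{eq:adj}). For the second,
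if $u\sim v$ and $(b,S',F')\in\xi(u)$, then
$S_\eta(u)\times\{b\}\subset S'\times\{b\}\subset F$. So $\eta$ is
admissible, and $\xi\mapsto\eta$ is a poset map $p:Hom(T,H)\to P(T)$.
We contract its fibres by the method of folds \cite{BK1}.

\begin{prop}\label{prop:lift}
The map $p:Hom(T,H)\to P(T)$ is a homotopy equivalence.
\end{prop}

\begin{pf}
Fix $\eta\in P(T)$ and let $Q_0=p^{-1}(P(T)_{\leq\eta})$. Define
subposets $Q_0\supset Q_1\supset Q_2\supset Q_3$ by imposing
successively the following conditions on every $v$ and every triple
$(a,S,F)\in\xi(v)$. Next to each condition is an operation on the
triples placed at $v$ which enforces it.
\[
\begin{array}{lll}
Q_1: & S\subset S_\eta(v), & r_1(a,S,F)=(a,\,S\cap S_\eta(v),\,F),\\
Q_2: & F=F_\eta(v),        & r_2(a,S,F)=(a,\,S,\,F_\eta(v)),\\
Q_3: & S=S_\eta(v),        & r_3(a,S,F)=(a,\,S_\eta(v),\,F).
\end{array}
\]
Let $v\sim u$, and let $x=(a,S,F)$ at $v$ and $y=(b,S',F')$ at $u$ be
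adjacent triples obeying the conditions of $Q_{i-1}$. In particular
$a\in\eta(v)$ and $b\in\eta(u)$. We claim that $r_ix\sim y$. For $i=1$
this holds because $b\in S_\eta(v)$. For $i=2$ it holds because
$S'\times\{b\}\subset S_\eta(u)\times\eta(u)\subset F_\eta(v)$. For
$i=3$ it holds because $b\in S_\eta(v)$ and
$S_\eta(v)\times\{a\}\subset F_\eta(u)=F'$.

The triple $r_ix$ again obeys the conditions of $Q_{i-1}$, so a second
application of the claim gives $r_ix\sim r_iy$. Hence for
$\xi\in Q_{i-1}$ the pointwise union $\xi\cup r_i\xi$ belongs to
$Q_{i-1}$, and
\[
\xi\ \leq\ \xi\cup r_i\xi\ \geq\ r_i\xi\in Q_i .
\]
Since $r_i$ fixes $Q_i$, it follows from (T1) that
$Q_{i-1}\simeq Q_i$. Finally, $Q_3$ has the largest element
\[
v\longmapsto\{(a,S_\eta(v),F_\eta(v))\mid a\in\eta(v)\}.
\]
So $Q_0$ is contractible and (T2) applies.
\end{pf}

\begin{cor}\label{cor:box}
The homomorphism {\rm(\ref{eq:proj})} induces a $\Z$-homotopy
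equivalence $Hom(K_2,H)\to Y$.
\end{cor}

\begin{pf}
The poset $P(K_2)$ consists of the pairs $(A,B)$ for which
$\pi(A)\times\pi(B)$ is a cell of $Y$. Its projection to $Y$ is a
homotopy equivalence by (T2), because the fibre under $C\times D$ has
the largest element $(\pi^{-1}C,\pi^{-1}D)$. Compose it with $p$ and
use (T4).
\end{pf}

\subsection{Transport along trees}

Suppose that nearby vertices of a tree carry different tags. Then the
relations $F_\lambda(v)$ contain only stars, and the choice of $Y$
plays no role. The renaming rule allows us to reach this situation
from any boundary condition.

\begin{prop}\label{prop:warm}
Suppose that every set of at most $m-1$ vertices of $W$ has a common
neighbor, and let $H=H_m(W,Y)$. For each homomorphism
$\varphi:T^{m-2}\to H$ and each vertex $z$ of $H$, there is a
homomorphism $\psi$ which sends the root to $z$ and agrees with
$\varphi$ at all depths $\geq16$. Consequently $w(H)\geq m$.
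\end{prop}

\begin{pf}
Write $|v|$ for the depth of $v$. Let $\varphi_0$ send the vertices of
even depth to $z$ and all the others to a fixed neighbor of $z$. Put
$\varphi_1=\varphi$ and
$\varphi_i(v)=(\lambda_i(v),S_i(v),F_i(v))$. By (\ref{eq:contain}),
$S_{\lambda_i}(v)\subset S_i(v)$ and $F_{\lambda_i}(v)\subset F_i(v)$.

\smallskip\noindent{\em Step 1: a labelling.}
Put $g(v)=\pi\lambda_0(v)$ for $|v|\leq7$ and $g(v)=\pi\lambda_1(v)$
for $|v|\geq9$. A vertex of depth $8$ has $m-1$ neighbors, so $g$
extends to a homomorphism $T^{m-2}\to W$. Define a labelling $\lambda$
with $\pi\lambda=g$ as follows. Let $\lambda=\lambda_0$ at depths
$\leq3$ and $\lambda=\lambda_1$ at depths $\geq13$. The finitely many
remaining vertices are called {\em new}. Choose their tags greedily,
so that the tag of a new vertex differs from the tags of all other
vertices within distance $4$.

\smallskip\noindent{\em Step 2: $\lambda$ is admissible.}
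Let $U$ be the ball of radius $2$ around a vertex $v$. The label of a
new vertex of $U$ occurs only once in $U$.

Suppose that $U$ contains a vertex of depth $\leq3$. Then all depths
in $U$ are $\leq7$. The assignment $\lambda(u)\mapsto\lambda_0(u)$,
$u\in U$, is well defined, preserves $\pi$, and carries $F_\lambda(v)$
into $F_{\lambda_0}(v)$. By the renaming rule $F_\lambda(v)$ is
admissible. If $U$ contains a vertex of depth $\geq13$, then all
depths in $U$ are $\geq9$, and we argue in the same way with
$\lambda_1$.

Otherwise $\lambda$ is injective on $U$. A non-empty product
$A\times B\subset F_\lambda(v)$ then comes from a complete bipartite
subgraph of the tree, so $|A|=1$ or $|B|=1$. As $g$ is a homomorphism,
$\pi(A)\times\pi(B)$ is a star, and it belongs to $Y$.

\smallskip\noindent{\em Step 3: the lift.}
Define
\[
\psi(v)=\left\{\begin{array}{ll}
\varphi_0(v), & |v|=0,\\
(\lambda(v),S_\lambda(v),F_0(v)), & |v|=1,\\
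(\lambda(v),S_\lambda(v),F_\lambda(v)), & 2\leq|v|\leq14,\\
(\lambda(v),S_\lambda(v),F_1(v)), & |v|=15,\\
\varphi_1(v), & |v|\geq16.
\end{array}\right.
\]
Write $\psi(v)=(\lambda(v),S(v),F(v))$. For every $v$ we have
$S_\lambda(v)\subset S(v)$ and $F_\lambda(v)\subset F(v)$. It remains
to check that $S(u)\times\{\lambda(u)\}\subset F(v)$ whenever
$u\sim v$. If $1\leq|u|\leq15$, then $S(u)=S_\lambda(u)$ and the left
side lies in $F_\lambda(v)$. Otherwise $\psi(u)=\varphi_i(u)$ and
$F(v)=F_i(v)$ for the same $i$, and the inclusion holds because
$\varphi_i$ is a homomorphism.
\end{pf}

\section{A counterexample to the warmth conjecture}\label{sec:counter}

Let $Y_s\subset Hom(K_2,K_m)$ consist of the cells $A\times B$ with
$\min(|A|,|B|)\leq s$. For each $s\geq1$ the pair $(K_m,Y_s)$ is a
frame. Put $H_{m,s}=H_m(K_m,Y_s)$. From Proposition~\ref{prop:warm},
(\ref{eq:BW}) and (\ref{eq:proj}) we get
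\begin{equation}\label{eq:tight}
w(H_{m,s})=\chi(H_{m,s})=m .
\end{equation}

\begin{thm}\label{thm:counter}
For each $m\geq4$ the graph $H_{m,1}$ has warmth $m$, and its box
complex is homotopy equivalent to a wedge of $m^2-3m+1$ circles. The
right side of {\rm(\ref{eq:conj})} is therefore $3$, and the warmth
conjecture is false.
\end{thm}

\begin{pf}
By Corollary~\ref{cor:box} the box complex is equivalent to $Y_1$.
This is the union of the $2m$ simplices
$\{a\}\times([m]\setminus\{a\})$ and $([m]\setminus\{b\})\times\{b\}$.
Two simplices of the same kind are disjoint. Two of different kinds
meet in one vertex if $a\neq b$, and are disjoint if $a=b$. So $Y_1$
is homotopy equivalent to a connected graph with $2m$ vertices and
$m(m-1)$ edges.
\end{pf}

\begin{rem}\label{rem:DF}{\rm
As a first case of the conjecture, it is asserted in \cite{DF} that
$w(H)\leq3$ whenever the first homology group of $Hom(K_2,H)$ is
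infinite. Theorem~\ref{thm:counter} shows that this cannot hold
without further hypotheses.}
\end{rem}

The conjecture cannot be repaired by passing to odd cycles or to
another test graph. To see this we use an explicit equivariant map.
A point of $Y_s$ is a pair $(x,y)$ of probability vectors on $[m]$
with disjoint supports, one of which has at most $s$ elements. Let
$t_i=i-(m+1)/2$ and define
\begin{equation}\label{eq:moment}
\mu_s(x,y)=\Big(\sum_{i=1}^m(x_i-y_i)\,t_i^{\,e}\Big)_{e=1,\dots,2s}
\in\mathbb{R}^{2s}.
\end{equation}
If this vector were zero, every polynomial of degree at most $2s$
would have the same mean under $x$ and $y$. This fails for
$\prod_{i\in A}(t-t_i)^2$, where $A$ is the smaller support. So
$\mu_s/\|\mu_s\|$ is a $\Z$-map $Y_s\to S^{2s-1}$. (Compare the bound
for graphs without large complete bipartite subgraphs in \cite{CLSW}.)

\begin{prop}\label{prop:alltests}
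Let $H=H_{m,1}$ and let $T$ be a graph with at least one edge. If $T$
is bipartite, then $Hom(T,H)$ is not $1$-connected. If $T$ is not
bipartite, then $Hom(T,H)$ is empty or disconnected.
\end{prop}

\begin{pf}
In the first case $K_2$ is a retract of $T$, so $Hom(K_2,H)$ is a
retract of $Hom(T,H)$.

In the second case choose an odd cycle $C\subset T$. The complex
$Hom(K_2,C)$ is a circle with a free involution. Composition with a
cell $\xi$ of $Hom(T,H)$ gives a $\Z$-map
\[
Hom(K_2,C)\longrightarrow Hom(K_2,H)\longrightarrow Y_1
\longrightarrow S^1 .
\]
Its degree is odd, and by (T1) it depends only on the component of
$\xi$. The permutation $i\mapsto m+1-i$ induces an automorphism of
$H$. It replaces $t_i$ by $-t_i$, so it acts on the target of $\mu_1$
as a reflection and changes the sign of the degree. Hence it moves
$\xi$ to another component.
\end{pf}

In particular the bounds of Lov\'asz and of Babson and Kozlov give
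only $\chi(H_{m,1})\geq3$, while warmth gives the exact value $m$.

\section{Generalizations and ramifications}

\subsection{Completing a frame}

Proposition~\ref{prop:warm} needs a dense graph $W$, whereas the
homotopy type in Corollary~\ref{cor:box} depends on $Y$ alone. We now
describe two moves which enlarge the graph of a frame $(W,Y)$ and
preserve the homotopy type of its complex. In their description $N(v)$
is the neighborhood of $v$ before the move.

\medskip\noindent
{\bf Leaf move:} Attach a new vertex $u$ to a non-isolated vertex $v$,
and add the new stars to $Y$.

\medskip\noindent
{\bf Chord move:} Suppose that $u\sim a\sim b\sim v$, where $u$ and
$v$ are distinct and not adjacent. Add the edge $uv$ to $W$. Add to
$Y$ the new stars, the square $\{u,b\}\times\{a,v\}$, and the image of
this square under the involution.

\begin{prop}\label{prop:moves}
Each move produces a frame $(W',Y')$ such that $Y\hookrightarrow Y'$
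is a $\Z$-homotopy equivalence.
\end{prop}

\begin{pf}
A leaf move attaches the simplex $\{v\}\times(N(v)\cup\{u\})$ along
its non-empty facet $\{v\}\times N(v)$, and does the same with the
mirror image. So (T3) and (T4) apply.

In a chord move we have $a\neq v$ and $b\neq u$. Every new cell
contains exactly one of the new vertices $(u,v)$ and $(v,u)$, so the
two families can be attached separately. For the first family, begin
with the square. It meets $Y$ in the path $(u,a),(b,a),(b,v)$. Next
attach the simplex $\{u\}\times(N(u)\cup\{v\})$. It meets the current
complex in the union of its facet $\{u\}\times N(u)$ and the edge
$\{u\}\times\{a,v\}$. Finally attach $(N(v)\cup\{u\})\times\{v\}$,
which meets the current complex in the union of $N(v)\times\{v\}$ and
the edge $\{u,b\}\times\{v\}$. All three intersections are
contractible. The second family is the mirror image of the first, and
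we conclude by (T3) and (T4).
\end{pf}

\begin{prop}\label{prop:complete}
Let $m\geq4$ and let $G$ be connected, non-bipartite and
$m$-colorable. Then there is a frame $(W,Y)$ such that $W\supset G$ is
a complete multipartite graph with exactly $m$ non-empty parts, and
$Hom(K_2,G)\subset Y$ is a $\Z$-homotopy equivalence.
\end{prop}

\begin{pf}
Fix a proper $m$-coloring and an edge $uv$ of $G$, and start with the
frame $(G,Hom(K_2,G))$. By leaf moves give each of $u,v$ a neighbor of
every color other than its own. Then perform chord moves between
vertices of different colors for as long as possible. Let $(W,Y)$ be
the resulting frame. In $W$, any two vertices of different colors
joined by a walk of length $3$ are adjacent. By
Proposition~\ref{prop:moves} it suffices to show that all vertices of
different colors are adjacent.

Call a pair $(P,Q)$ of subsets of $V(W)$ {\em linked} if $x\sim y$
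whenever $x\in P$ and $y\in Q$ have different colors. The
neighborhoods of $v$ and $u$ in $W$ form a linked pair, on account of
the walks $x,v,u,y$. Enlarge it to a maximal linked pair $(P,Q)$. Each
of $P,Q$ contains at least $m-1\geq3$ colors.

Let $x$ be adjacent to some $y\in Q$, and let $y'\in Q$ differ in
color from $x$. Choose $x'\in P$ differing in color from both $y$ and
$y'$. Then $x,y,x',y'$ is a walk, so $x\sim y'$. By maximality
$x\in P$. Thus $P$ contains all neighbors of vertices of $Q$, and
symmetrically $Q$ contains all neighbors of vertices of $P$. Since $W$
is connected and has an odd cycle, $P=Q=V(W)$.
\end{pf}

\subsection{Test graphs of bounded degree}\label{sec:degree}

Dochtermann and Schultz \cite{DS} obtained a weakened form of the
bounded degree conjecture of Lov\'asz by using test graphs which force
the box complex to have large index. The next result shows that
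connectedness of $Hom(T,H)$ can force a large index only if some of
the test graphs $T$ contain large complete bipartite subgraphs.

\begin{thm}\label{thm:degree}
Let $d,s\geq2$ and $H=H_{d+2,s}$. Then $Hom(T,H)$ is non-empty and
connected for every $K_{s,s}$-free graph $T$ of maximum degree at most
$d$, and $\chi(H)=d+2$. However,
\[
Ind_{\Z}(Hom(K_2,H))\leq2s-1 .
\]
\end{thm}

\begin{pf}
Put $m=d+2$. The last two assertions follow from (\ref{eq:tight}),
Corollary~\ref{cor:box} and the map (\ref{eq:moment}). Isolated
vertices of $T$ contribute contractible factors, so we assume that
there are none. By Proposition~\ref{prop:lift} we have to show that
admissible labellings exist and lie in one component of $P(T)$.

Call a labelling $\lambda$ {\em separated} if $\pi\lambda$ is a proper
coloring and distinct vertices within distance $4$ have distinct tags.
Let $\lambda$ be admissible, and let $\lambda'$ be obtained by giving
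one vertex $v$ a tag which is not used within distance $4$ of $v$.
Then $\lambda\cup\lambda'$ is admissible. Indeed, in each ball of
radius $2$ containing $v$ we may rename $\lambda'(v)$ to $\lambda(v)$.
Doing this once at every vertex connects $\lambda$ to a separated
labelling.

Now let $\eta=\lambda\cup\lambda'$, where $\lambda,\lambda'$ are
separated and differ at no more than one vertex. Inside a ball of
radius $2$ a label determines its vertex. So a non-empty product
$A\times B\subset F_\eta(v)$ comes from a complete bipartite subgraph
of $T$, one side of which has at most $s-1$ vertices. At most one
vertex has two labels, hence $\min(|A|,|B|)\leq s$. Also $\pi(A)$ and
$\pi(B)$ are disjoint. Therefore $\eta$ is admissible.

A separated labelling is a proper $m$-coloring of $T$ together with a
proper $m^4$-coloring of the graph joining the vertices at distance at
most $4$. In both cases the number of colors exceeds the maximum
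degree by at least $2$. Such colorings exist, and any two are joined
by changes at single vertices. Indeed, treat the vertices in turn.
First recolor those neighbors which carry the target color of the
current vertex (none of them has been treated yet), and then give the
vertex its target color. This connects all separated labellings in
$P(T)$.
\end{pf}

\section{Main results}

We now combine the completion of frames with the deletion of cells.

\begin{thm}\label{thm:main}
Let $m\geq4$ and let $G$ be a connected, non-bipartite graph with
$\chi(G)\leq m$. Then $G$ is a subgraph of a finite graph $H$ such
that
\[
w(H)=\chi(H)=m
\]
and the inclusion $Hom(K_2,G)\hookrightarrow Hom(K_2,H)$ is a
$\Z$-homotopy equivalence.
\end{thm}

\begin{pf}
Take the frame $(W,Y)$ of Proposition~\ref{prop:complete} and let
$H=H_m(W,Y)$. Any $m-1$ vertices of $W$ miss one of the parts, so they
have a common neighbor. Proposition~\ref{prop:warm}, (\ref{eq:BW}) and
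(\ref{eq:proj}) give
\[
m\leq w(H)\leq\chi(H)\leq\chi(W)=m .
\]
The labelling $\lambda(v)=(v,1)$ of $G$ is admissible, because $Y$
contains $Hom(K_2,G)$. Hence
$v\mapsto(\lambda(v),S_\lambda(v),F_\lambda(v))$ is an injective
homomorphism $G\to H$. The composition
\[
Hom(K_2,G)\longrightarrow Hom(K_2,H)\longrightarrow Y
\]
is the inclusion from Proposition~\ref{prop:complete}. It is a
$\Z$-homotopy equivalence, and so is the second map by
Corollary~\ref{cor:box}. The same then holds for the first map.
\end{pf}

For the classification we need the universality of box complexes, due
to Csorba \cite{Cs} and independently to \v Zivaljevi\'c \cite{Z2}. We
use it in the following form, see \cite{Cs} \cite{DS}. Let $X$ be a
finite simplicial complex with a free involution $\nu$, and let $X'$
be a sufficiently high iterated barycentric subdivision of $X$. Let
$G(X')$ be the graph on the vertices of $X'$ in which $u\sim v$ if
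$\{u,\nu v\}$ is a vertex or an edge of $X'$. Then
$Hom(K_2,G(X'))\simeq_{\Z}X$.

\begin{thm}\label{thm:class}
Let $m\geq4$ and let $X$ be a non-empty, finite, free simplicial
$\Z$-complex. The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(a)}] There is a finite graph $H$ with $w(H)=\chi(H)=m$ and
$Hom(K_2,H)\simeq_{\Z}X$.
\item[{\rm(b)}] $X$ is connected and $Ind_{\Z}(X)\leq m-2$.
\end{enumerate}
\end{thm}

\begin{pf}
Recall that a graph without isolated vertices has a connected box
complex if and only if it is connected and non-bipartite.

Assume (a). Every homomorphism from $T^{m-2}$ to a bipartite or
disconnected graph is cold, so $X$ is connected. The bound on the
index is (\ref{eq:lovasz}).

Assume (b), and let $f$ be a $\Z$-map from $X$ to the unit sphere of
the hyperplane $x_1+\dots+x_m=0$ in $\mathbb{R}^m$. By compactness
there is $\delta>0$ such that the largest coordinate of every point of
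this sphere is at least $\delta$. Choose $X'$ so fine that, in
addition to the above, each coordinate of $f$ varies by less than
$2\delta$ on every edge. Color a vertex $v$ of $G=G(X')$ by an index
$i$ maximizing $f_i(v)$. If $u\sim v$, then
\[
|f_i(u)+f_i(v)|=|f_i(u)-f_i(\nu v)|<2\delta
\]
for every $i$, so $u$ and $v$ have different colors. Thus
$\chi(G)\leq m$. The graph $G$ has no isolated vertices, since
$v\sim\nu v$, so it is connected and non-bipartite. Now apply
Theorem~\ref{thm:main}.
\end{pf}

\begin{cor}
Every connected, finite, free simplicial $\Z$-complex is, up to
$\Z$-homotopy, the box complex of graphs of arbitrarily large warmth.
For $m\geq4$ and $1\leq n\leq m-2$ there is a graph $H$ with
\[
w(H)=\chi(H)=m\qquad\mbox{and}\qquad Hom(K_2,H)\simeq_{\Z}S^n .
\]
In particular, warmth is not bounded above by any function of the
$\Z$-homotopy type of the box complex.
\end{cor}

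\begin{pf}
The index of a finite free $\Z$-complex is at most its dimension, so
Theorem~\ref{thm:class} applies.
\end{pf}

\end{document}
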